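\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremC}{Conley Theorem}
\newtheorem*{theoremR}{Reduction Theorem}
\newtheorem*{theoremP}{Prime End Theorem}
\newtheorem*{theoremU}{Ushiki Theorem}
\def\cl{\operatorname{cl}}
\def\interior{\operatorname{int}}

\title[Towers in the plane]{Above each node, the graph of a dissipative plane map is a tower with finite floors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Leo and Yorke showed that any two chain-recurrence classes (nodes) of the logistic map are joined by an edge, so that its graph is a tower. We find the corresponding law in dimension two. For every real-analytic area-contracting embedding of a disc into its interior, and for every dissipative H\'enon map, the nodes upstream from any given node form a linearly ordered set of finite floors. No hyperbolicity, genericity or smallness of the Jacobian is assumed. The graph of a H\'enon map has a single top node, because the unstable manifold of one fixed point is dense in the set of all points with bounded backward orbit. In particular, dissipative H\'enon maps have no hidden attractors. We also show that the attracting set at H\'enon's original parameters is the closure of the unstable manifold of its fixed point.
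\end{abstract}

\maketitle

\section{Introduction}

Since Smale's work on Axiom-A diffeomorphisms~\cite{Sma67}, a standard way to summarize a dynamical system has been to draw a graph, with a node for each recurrent piece and an edge whenever one piece leads to another. Conley~\cite{Con78} made this possible for all systems by taking chain-recurrence classes as nodes. For a concrete family of maps, though, it is usually very hard to say what the graph looks like at all parameters.

De Leo and Yorke~\cite{DY20} did so for the logistic map: its graph is always a tower, that is, its nodes are linearly ordered. In~\cite{DY21} they turned to higher dimensions, where they expect towers to occur inside more complicated graphs. Their proof orders the nodes by distance from the critical point, and this has no analogue in the plane. Neither has the statement, taken literally, since an area-contracting plane map can have infinitely many sinks~\cite{New79}.

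The basic example is the H\'enon map~\cite{Hen76}. Its global structure has been described under additional hypotheses. For small Jacobian and suitable parameters, its attracting set is the closure of the unstable manifold of a fixed point; see Benedicks and Carleson~\cite{BC91}, Benedicks and Viana~\cite{BV01} and, for recent related work, Kucharski~\cite{Kuc26}. For Jacobian less than $1/4$ in modulus, Crovisier and Pujals~\cite{CP18} reduced the dynamics to a map of a real tree and, with Tresser~\cite{CPT}, described the case of zero entropy. On the other hand, whether every attractor can be reached from the vicinity of a fixed point has been investigated numerically and left open~\cite{KLM17}.

In this article we describe the shape of the graph at all dissipative parameters. Our main result (Theorem~\ref{thm:tower}) is that the graph can branch freely only downwards. If two nodes lead to a common node, then either one of them leads to the other, or they contain periodic saddles of the same order. Here the order of a saddle is its period, doubled if it has a negative eigenvalue. As a consequence, the nodes above any given node are arranged in a tower of finite floors. This holds for all $C^1$ area-contracting embeddings of a disc into its interior that have finitely many periodic points of each period. The last condition is automatic for real-analytic maps, such as the period map of the damped, periodically forced Duffing oscillator.

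For H\'enon maps we also find the top of the graph (Theorem~\ref{thm:henon}). The real unstable manifold of one fixed point is dense in the set of real points with bounded backward orbit. This is a real counterpart of a theorem of Bedford and Smillie in $\mathbb C^2$~\cite{BS91}. When the map reverses orientation, the attracting set of any trapping disc is the closure of the unstable manifold of the other fixed point. This covers H\'enon's own parameters.

Our substitute for the distance from the critical point is the rotation number on the circle of prime ends of an attracting set. The use of prime ends and area for dissipative maps goes back to Cartwright and Littlewood~\cite{CL51}; see also~\cite{BG91}. The closest earlier work is by Alligood and Yorke~\cite{AY92}. They proved that, if a basin boundary has rational rotation number and hyperbolic periodic orbits, then its accessible points lie on stable manifolds of accessible saddles. Proposition~\ref{prop:branches} is the counterpart of their theorem for attracting sets, and we do not claim its idea. We prove it in full because we need it without hyperbolicity. A restriction on periods similar to ours was found by Tanikawa and Yamaguchi~\cite{TY92} for first heteroclinic tangencies. To our knowledge, the tower theorem and the results on H\'enon maps are new.

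Two limits of our results should be stated. First, our edges are defined through chains, as in the alternative definition of~\cite{DY21}. We obtain actual trajectories from the fixed points to all other nodes only for Jacobian less than $1/2$ in modulus. Second, we do not determine which infinite linear orders of floors occur.

Section~2 fixes the terminology, and Sec.~3.1 recalls the tools we take from the literature. Our results are in Sec.~3.2, for general maps, and in Sec.~3.3, for the H\'enon map.

\section{Chain-recurrence and the graph}

In this section $f$ is a continuous injective map of a compact metric space into itself.

\medskip\noindent{\bf Definition of node.}
An $\varepsilon$-chain from $p$ to $p'$ is a sequence $p=x_0,\dots,x_n=p'$, with $n\geq1$ and $d(f(x_i),x_{i+1})\leq\varepsilon$. If there is one for every $\varepsilon>0$, then $p'$ is {\bf downstream} from $p$ and $p$ is {\bf upstream} from $p'$. A point downstream from itself is {\bf chain-recurrent}. A {\bf node} is a maximal set of points all downstream from each other. We write $S(N)$ for the set of points downstream from a node $N$.

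\medskip\noindent{\bf Definition of graph.}
The {\bf graph} of $f$ has an edge from the node $N$ to the node $N'\neq N$ when $N'\subset S(N)$. This is a partial order. Two distinct nodes with no edge between them are {\bf incomparable}. A {\bf trajectory from $N$ to $N'$} is a full orbit with backward limit set in $N$ and forward limit set in $N'$.

\medskip\noindent{\bf Definition of tower.}
A set of nodes is a {\bf tower with finite floors} if it can be split into finite subsets, the floors, and these can be linearly ordered so that there is an edge from each node to every node of every lower floor. In the towers of~\cite{DY20}, each floor is a single node.

\medskip\noindent{\bf Definition of attracting set.}
A {\bf trapping region} is a compact set $T$ with $f(T)\subset\interior T$. Its {\bf attracting set} is $\bigcap_{n\geq0}f^n(T)$.

\begin{theoremC}[\cite{Con78,Aki93}]
The chain-recurrent points form a compact set, and each limit set of an orbit lies in one node. Finite unions and intersections of attracting sets are attracting sets. An attracting set contains all points downstream from its points, and all chain-recurrent points of its trapping region. The set $S(N)$ is the intersection of the attracting sets that contain $N$.
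\end{theoremC}

\section{Dissipative maps of the plane}

\begin{definition}
Let $D\subset\mathbb R^2$ be a closed topological disc. A {\bf dissipative map} is a $C^1$ diffeomorphism $f$ from a neighborhood of $D$ onto its image such that $f(D)\subset\interior D$, $|\det Df|<1$ on $D$, and each $f^n$ has finitely many fixed points in $D$.
\end{definition}

Nodes and attracting sets are those of $f|_D$, and we set $X=\bigcap_{n\geq0}f^n(D)$. By the Schoenflies theorem, $f|_D$ extends to a homeomorphism of the sphere $\mathbb R^2\cup\{\infty\}$ under which the backward orbit of each point outside $D$, and hence of each point outside $X$, tends to the fixed point $\infty$. We fix such an extension.

The continuum $X$ has zero area. Its complement is the increasing union of the discs $f^n(S^2\setminus D)$, so it is connected and dense. We obtain three facts.
\begin{enumerate}
\item[(D1)] No compact subset of $X$ separates the sphere.
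\item[(D2)] An arc in $X$ with both endpoints in a continuum $Y\subset X$ lies in $Y$.
\item[(D3)] If an open set $R$ misses a neighborhood of $\infty$ and $R\subset f^n(R)$ for some $n\geq1$, then $R$ is empty.
\end{enumerate}
Indeed, if (D2) failed, the union of $Y$ and the arc would separate the sphere. The set $R$ in (D3) is contained in $X$.

For real-analytic $f$ the finiteness condition follows from the others (compare~\cite{NS83}). An infinite compact analytic set in the plane contains a simple closed curve, and (D1) forbids this for the fixed set of $f^n$.

\subsection{Periodic points and prime ends}

\noindent{\bf Saddles.}
We call a periodic point a {\bf sink} if it is asymptotically stable, and a {\bf saddle} otherwise. Thus saddle-nodes count as saddles. Since area is contracted, a periodic point either is a hyperbolic sink or has real eigenvalues with $|\lambda|<1\leq|\sigma|$.

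\begin{theoremR}[see \cite{KP90}]
Let $p$ have period $k$ and eigenvalues $|\lambda|<1\leq|\sigma|$. Near $p$, the map $f^k$ is topologically conjugate to $(x,y)\mapsto(\varphi(x),\lambda y)$, where $\varphi$ is a local homeomorphism fixing $0$, increasing if and only if $\sigma>0$.
\end{theoremR}

Since $p$ is an isolated fixed point of $f^{2k}$, each half of the $x$-axis is either attracted or repelled by $\varphi^2$. If both are attracted, $p$ is a sink. Every sink therefore has arbitrarily small disc neighborhoods that $f^k$ maps into their interior. At a saddle, each repelled half extends to an {\bf unstable branch}. We write $W^u(p)$ for the union of $p$ and its unstable branches. Among the four open quadrants at $p$, those bordered by an unstable branch are the {\bf exit quadrants}.

The {\bf order} of a saddle $p$ is the least $n\geq 1$ such that $f^n(p)=p$ and $Df^n(p)$ has positive eigenvalues. Suppose that $g=f^j$ fixes $p$ and preserves orientation. There are two cases.
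\begin{itemize}
\item {\bf Regular:} the order divides $j$. After changing $x$ and $y$ separately, $g(x,y)=(\theta x,y/2)$, with $\theta=2$ on a repelled side and $\theta=1/2$ on an attracted side.
\item {\bf Flip:} both eigenvalues of $Dg(p)$ are negative. Then both halves of the $x$-axis are unstable, and $g$ exchanges the two sides of this axis.
\end{itemize}

\medskip\noindent{\bf Prime ends.}
Let $Y\subset X$ be a continuum with more than one point. By (D1), $U=S^2\setminus Y$ is an open disc. A {\bf crosscut} is an open arc in $U\setminus\{\infty\}$ whose two ends land on $Y$. It splits $U$ in two, and we call the part not containing $\infty$ its {\bf far side}. The far sides of two disjoint crosscuts are disjoint or nested.

\begin{theoremP}[Carath\'eodory; see \cite{Pom92,Mil06}]
One can compactify $U$ to a closed disc $\widehat U$ by adding a circle of prime ends, so that:
\begin{enumerate}
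\item Each homeomorphism of the sphere preserving $Y$ induces a homeomorphism of $\widehat U$.
\item A path in $U$ landing at a point of $Y$ converges to a prime end. Two such paths give the same prime end if and only if they land at the same point and can be joined in $U$ arbitrarily near it. The landing points are dense in $Y$.
\item If a closed topological rectangle has one side in $Y$ and the rest in $U$, this side corresponds homeomorphically to an arc of prime ends.
\item Each prime end $e$ has a {\bf principal point} $p\in Y$ with the following property. For every small closed topological disc $P$ with $p\in\interior P$, some component of $\partial P\cap U$ is a crosscut whose far side contains all points of $U$ near $e$. This far side shrinks to $e$ in $\widehat U$ as $P$ shrinks to $p$.
\end{enumerate}
\end{theoremP}

We say that the crosscut in (4) {\bf cuts off} $e$. Bars denote closures in $\widehat U$, and $\cl$ denotes closure in the plane. We will also use the following result once.

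\begin{theoremU}[\cite{Ush80}]
If a diffeomorphism of $\mathbb R^2$ extends to a holomorphic automorphism of $\mathbb C^2$, then no unstable branch of a hyperbolic saddle coincides with a stable branch of a hyperbolic saddle.
\end{theoremU}

\subsection{Chain-recurrence and graph for dissipative maps}

Throughout this subsection $f$ is a dissipative map. The argument has three steps.
\begin{itemize}
\item {\bf An attracting set with rational rotation number is the closure of finitely many unstable branches}, and their saddles all have the same order (Prop.~\ref{prop:branches}).
\item {\bf An attracting set with irrational rotation number is not the union of two smaller ones} (Prop.~\ref{prop:irrational}).
\item {\bf Above each node the graph is a tower.} We apply the first two steps to the union of two attracting sets that meet and are not nested (Thm.~\ref{thm:tower}).
\end{itemize}

\medskip\noindent{\bf Attracting sets.}
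An attracting set has a trapping region with finitely many components, and only the periodic components contribute to it. It therefore has finitely many components, which $f$ permutes, and each cycle of components is again an attracting set. We call an attracting set {\bf cyclic} if it consists of one cycle. An attracting set contains the unstable branches of its saddles, since these are downstream from the saddles.

\begin{definition}
Let $A$ be a cyclic attracting set that is not a periodic orbit, let $m$ be the number of its components, and let $Y$ be one of them. We call $A$ {\bf rational} if $f^m$ has a periodic point on the circle of prime ends of $Y$, and {\bf irrational} otherwise. The {\bf order} of a rational $A$ is $mr$, where $r$ is the period of that prime end if $f^m$ preserves orientation, and $r=2$ otherwise.

An exit quadrant of a saddle $p\in A$ is {\bf clean} if it is disjoint from $A$ near $p$, and {\bf dirty} otherwise. A saddle with a clean quadrant is an {\bf accessible saddle} of $A$.
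\end{definition}

An orientation-reversing circle homeomorphism has exactly two fixed points. So, if $A$ is irrational, $f^m$ preserves orientation and has irrational rotation number.

Let $Q$ be a clean quadrant of a saddle of order $n$ in $Y$. The piece of unstable branch that borders $Q$ defines an arc of prime ends. Its images under the powers of $f^n$ fill an open arc $I(Q)$, whose prime ends all land on this branch. The map $f^n$ preserves $I(Q)$, has no fixed point in it, and fixes its endpoints. Different quadrants give disjoint arcs.

\begin{proposition}\label{prop:order}
If a cyclic attracting set has an accessible saddle of order $n$, then it is rational of order $n$.
\end{proposition}

\begin{proof}
The endpoints of $I(Q)$ are periodic. The iterate $f^j$ preserves $Q$ exactly when $n$ divides $j$. Hence $f^m$ permutes cyclically $n/m$ disjoint arcs, one of which is $I(Q)$. If $f^m$ preserves orientation, its rotation number then has denominator $n/m$. If it reverses orientation, $f^{2m}$ has a fixed prime end, so $n/m$ divides $2$. In that case $n/m$ is also even, because $f^n$ preserves orientation.
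\end{proof}

We call a crosscut $c$ {\bf free} for a map $g$ if $g(c)\cap c=\emptyset$. The next proposition is the argument of Cartwright and Littlewood.

\begin{proposition}\label{prop:free}
Let $g=f^j$, let $Y\subset X$ be a $g$-invariant continuum with more than one point, and let $e$ be a prime end fixed by $g$.
\begin{enumerate}
\item If a free crosscut with far side $R$ cuts off $e$, then $g(R)\subset R$.
\item Let $p$ be a principal point of $e$. Suppose that $g(p)\neq p$, or that $p$ is a sink, or that $p$ is a saddle whose $x$-axis lies in $Y$ and has its two sides exchanged by $g$. Then $e$ has arbitrarily small closed disc neighborhoods in $\widehat U$ that $g$ maps into themselves.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf 1.} Since $g$ fixes $\infty$, the set $g(R)$ is the far side of the image crosscut. Both $R$ and $g(R)$ contain the points near $e$, so they are nested. The inclusion $R\subset g(R)$ is excluded by (D3).

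{\bf 2.} In the three cases take $P$ to be, respectively, any small disc, a small disc mapped into its interior, and a small coordinate square. Every component of $\partial P\cap U$ is then free. Apply (1) to the one that cuts off $e$.
\end{proof}

\begin{proposition}[Rational attracting sets]\label{prop:branches}
Let $A$ be rational of order $q$, and let $Y$ be a component of $A$. Every prime end of $Y$ not fixed by $f^q$ belongs to $I(Q)$ for some clean quadrant $Q$. Consequently, $A$ is the closure of the union of the unstable branches of its accessible saddles.
\end{proposition}

\begin{proof}
The map $g=f^q$ preserves orientation and fixes some prime end. Let $I$ be a component of the set of non-fixed prime ends. Let $e$ be the endpoint of $I$ to which the backward orbits in $I$ converge, and let $p$ be a principal point of $e$. Every orbit in $I$ passes through a given compact fundamental arc. Therefore:
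\begin{equation}\label{eq:exit}
\begin{gathered}
\text{every small neighborhood of $e$ contains a point of $I$}\\
\text{whose image lies outside this neighborhood.}
\end{gathered}
\end{equation}
By Prop.~\ref{prop:free}(2), $p$ is a fixed saddle of $g$, and it is not a flip. We use coordinates in which $g(x,y)=(\theta x,y/2)$. In them, $g$ preserves each quadrant and each half-axis, and the unstable half-axes lie in $Y$.

\smallskip
STEP 1: {\em choice of a crosscut.}
Consider a dirty quadrant, say the first one. It contains points of $Y$ tending to $p$. Iterate them backwards until their height lies in a fixed interval $[\delta/2,\delta]$. Their abscissas tend to $0$, so $Y$ contains a point $(0,y_0)$ with $y_0>0$, and hence all the points $(0,y_0/2^i)$. It follows that
\begin{equation}\label{eq:axis}
\begin{gathered}
\text{on a vertical half-axis bordering a dirty quadrant, every interval}\\
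\text{near $p$ that lies in $U$ is disjoint from its image.}
\end{gathered}
\end{equation}

Take $\varepsilon>0$ small and choose a corner point in each quadrant. In a dirty quadrant, choose a point of $Y$ with both coordinates less than $\varepsilon$ in modulus. In the other quadrants, choose $(\pm\varepsilon,\pm\varepsilon)$. Let $P$ be the union of the four closed rectangles spanned by $p$ and these corners. Its boundary consists of an L-shaped arc in each quadrant and, possibly, a segment on each vertical half-axis that borders a dirty quadrant. Let $c$ be a component of $\partial P\cap U$ that cuts off $e$, and let $R$ be its far side.

If $c$ meets a clean quadrant, it contains the whole L of that quadrant. In each such quadrant, replace this L by the one with corner $(\pm3\varepsilon,\pm\varepsilon)$. This gives a crosscut $c'$, with far side $R'$. If $c$ meets no clean quadrant, then $c'=c$.

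\smallskip
STEP 2: {\em $g(c)$ is disjoint from $c'$.}
We check this in each quadrant and on each half-axis.
\begin{itemize}
\item In a clean quadrant met by $c$, the image of the L has corner $(\pm2\varepsilon,\pm\varepsilon/2)$. It lies strictly inside the L of $c'$.
\item In a quadrant on an attracted side, the L is mapped strictly inside itself.
\item In a dirty quadrant, both ends of the vertical leg of the L lie in $Y$. So $c$ meets at most one of the two legs, and each leg is disjoint from its own image.
\item The crosscut $c$ does not meet the unstable half-axes. The curve $\partial P$ meets any other half-axis in a point or in a segment. A point is moved by $g$. A segment meets $c$ in an interval, because $c$ is an arc of $\partial P$ that avoids an unstable half-axis, and then \eqref{eq:axis} applies.
\end{itemize}

\smallskip
STEP 3: {\em conclusion.}
If $c$ met no clean quadrant, it would be free. Then $g(\overline R)\subset\overline R$ by Prop.~\ref{prop:free}(1), contradicting \eqref{eq:exit}. So $c$ meets at least one clean quadrant.

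In each clean quadrant fix, independently of $\varepsilon$, a point near $p$ and a path in $U$ from it to $\infty$. For small $\varepsilon$ these paths miss $c$ and $c'$. Hence, in a clean quadrant met by $c$, the far sides of $c$ and $c'$ lie on the inner sides of the respective L's. It follows that $R'$ is obtained from $R$ by adding, in each of these quadrants, the rectangle
\[
\varepsilon\leq|x|<3\varepsilon,\qquad 0<|y|<\varepsilon .
\]
Both $g(R)$ and $R'$ contain the points near $e$, so they are nested by Step~2. Since $g(c)$ meets $R'$ but not $g(R)$, we have $g(R)\subset R'$.

By \eqref{eq:exit}, some point of $I$ lies in $\overline{R'}\setminus\overline R$. The prime ends in this set belong to the horizontal sides $y=0$ of the added rectangles. Thus $I$ meets $I(Q)$ for a clean quadrant $Q$. Both arcs are components of the set of non-fixed prime ends, so $I=I(Q)$.

Finally, the landing point of a fixed prime end is one of the finitely many fixed points of $g$. All other landing points lie on unstable branches of accessible saddles. They are dense in $Y$, which has no isolated point.
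\end{proof}

\begin{corollary}\label{cor:finite}
For each $q$, there are only finitely many rational attracting sets of order $q$.
\end{corollary}

\begin{proof}
By Props.~\ref{prop:order} and~\ref{prop:branches}, each is determined by a subset of the finite set of saddles of order $q$.
\end{proof}

\begin{proposition}[Irrational attracting sets]\label{prop:irrational}
An irrational attracting set $B$ is not the union of two strictly smaller attracting sets.
\end{proposition}

\begin{proof}
Suppose $B=A\cup A'$. Let $Y$ be a component of $B$, and let $g=f^m$ be its return map. Choose a prime end $e$ in the minimal set of $g$, and a principal point $p$ of $e$. We may assume $p\in A$. Let $T$ be a trapping region of $A$, and let $c\subset T$ be a crosscut that cuts off $e$.

We claim that every path from $\infty$ to $Y$ meets $T$. Stop the path at its first point in $Y$. The resulting path $\gamma$ converges to a prime end, whose backward orbit accumulates on $e$ because the rotation number is irrational. So $g^{-n}(\gamma)$ enters the far side of $c$ for some $n\geq0$. Hence $\gamma$ meets $g^n(c)\subset T$.

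Now suppose that some $z\in Y$ is not in $A$. By (D1), there is a path from $\infty$ to $z$ that avoids $A$. It avoids $g^k(T)$ for large $k$, and its image under $g^{-k}$ contradicts the claim. So $Y\subset A$, and $B=A$ by invariance.
\end{proof}

\medskip\noindent{\bf Nodes.}
These two propositions first show that every attracting set has finitely many top nodes.

\begin{proposition}\label{prop:top}
Every attracting set $A$ has the form $S(N_1)\cup\dots\cup S(N_k)$ for finitely many nodes $N_i$. If $A$ is irrational, one node suffices.
\end{proposition}

\begin{proof}
We may assume that $A$ is cyclic. The case of a periodic orbit is trivial. If $A$ is rational, take the nodes of its accessible saddles.

Let $A$ be irrational, and suppose that $S(N)\neq A$ for every node $N\subset A$. Then each such node lies in a strictly smaller attracting set. By compactness, finitely many of their trapping regions cover the chain-recurrent points of $A$. The corresponding attracting sets contain every node of $A$. They therefore cover $A$, since each point of $A$ is downstream from its backward limit set. This contradicts Prop.~\ref{prop:irrational}.
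\end{proof}

\medskip\noindent{\bf Edges.}
We now come to our main result.

\begin{theorem}[Tower Theorem]\label{thm:tower}
Let $f$ be a dissipative map.
\begin{enumerate}
\item Let $N,N'$ be incomparable nodes with a common downstream point. Then $S(N)$ and $S(N')$ are rational attracting sets of the same order $q$, and each of $N,N'$ contains a saddle of order $q$.
\item The nodes upstream from any given node form a tower with finite floors.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} Let $\mathcal A$ be the family of cyclic attracting sets that contain $N$ and not $N'$. By the Conley Theorem, $\mathcal A$ is non-empty, its intersection is $S(N)$, and any two of its members contain a third. Define $\mathcal A'$ in the same way, with $N$ and $N'$ exchanged.

Take any $A\in\mathcal A$ and $A'\in\mathcal A'$. They meet, so $B=A\cup A'$ is a cyclic attracting set. Both are strictly smaller than $B$. Hence $B$ is not a periodic orbit and, by Prop.~\ref{prop:irrational}, it is rational.

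If all accessible saddles of $B$ were in $A'$, Prop.~\ref{prop:branches} would give $B=A'$. So one of them lies in $A$. Its clean quadrant is also clean for $A$. By Prop.~\ref{prop:order}, $A$ is rational and has the same order as $B$. The same holds for $A'$.

Since $A$ and $A'$ were chosen independently, all members of $\mathcal A\cup\mathcal A'$ have the same order $q$. By Cor.~\ref{cor:finite}, the family $\mathcal A$ is finite. It thus has a smallest member, which is $S(N)$.

By Prop.~\ref{prop:branches}, $N$ meets $\cl W^u(p)$ for some accessible saddle $p$ of $S(N)$. Then $p$ is both upstream and downstream from $N$, so $p\in N$. The argument for $N'$ is the same.

{\bf 2.} Among the nodes upstream from the given one, put two nodes on the same floor if they are joined by a finite sequence of such nodes in which consecutive terms are incomparable. By (1), on a floor with more than one node, all the sets $S(N)$ are rational of the same order. The set $S(N)$ determines $N$, so the floor is finite by Cor.~\ref{cor:finite}.

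A node outside a floor is comparable with all nodes of that floor. It cannot lie above one and below the other of two incomparable nodes. So it lies above the whole floor or below it, and this orders the floors linearly.
\end{proof}

In particular, a node with infinitely many nodes upstream from it lies below an infinite linearly ordered set of nodes.

Floors with several nodes do occur, for instance when a sink lies between two fixed saddles of a dissipative gradient map. The word ``upstream'' is also essential. A H\'enon map can have infinitely many sinks, and by Thm.~\ref{thm:henon} they are all downstream from one node.

The next proposition turns edges into trajectories.

\begin{proposition}\label{prop:trajectory}
Let $A$ be rational of order $q$, and let $N\subset A$ be a node containing no saddle of order dividing $q$. Suppose that $N$ is the orbit of a sink, or that some path from $D\setminus A$ to $N$ consists of points whose forward limit sets lie in $N$. Then there is a trajectory from an accessible saddle of $A$ to $N$.
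\end{proposition}

\begin{proof}
The basin of a sink is open, so the first case follows from Prop.~\ref{prop:branches}. Otherwise, let $z$ be the first point of the path in $A$, and let $e$ be the prime end that the path defines at $z$.

Suppose that $f^q$ fixes $e$. Then $f^q(z)=z$, so $z\in N$, and by hypothesis $z$ is a flip for $f^q$. But then the path and its image reach $z$ from opposite sides of an arc contained in $A$, so they define different prime ends. This is a contradiction. By Prop.~\ref{prop:branches}, $z$ lies on an unstable branch of an accessible saddle, and its orbit is the required trajectory.
\end{proof}

\subsection{The graph of the H\'enon map}

We write the H\'enon map as
\[
h(x,y)=(x^2+c-by,\;x),\qquad 0<|b|<1,\quad c\in\mathbb R .
\]
Its Jacobian is $b$. H\'enon's original map is affinely conjugate to the one with $c=-1.4$ and $b=-0.3$. By B\'ezout's theorem, $h^n$ has at most $2^n$ fixed points. Nodes and edges of $h$ are defined by Euclidean chains in $\mathbb R^2$. We denote by $K^-$ the set of points of $\mathbb R^2$ with bounded backward orbit.

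\medskip\noindent{\bf A dissipative model.}
Orbits of $h$ can escape to infinity. We first replace infinity by a sink.

\begin{proposition}\label{prop:model}
There are a dissipative map $F$ and an open square $V$, on which $F=h$, with the following properties. Here $X$ refers to $F$.
\begin{enumerate}
\item $X\cap V=K^-\cap V$, and the backward orbits of these points stay in $V$. Every point of $K^-$ has a backward iterate in $V$, and $K^-$ is closed.
\item The nodes of $F$ are those of $h$, with the same edges among them, together with one fixed sink $s$.
\item If $X\neq\{s\}$, then $X$ is rational. Its order is $1$ for $b>0$ and $2$ for $b<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $L>2$ so large that $x^2+c-by\geq2|x|$ on
\[
E=\{|x|\geq L,\ |y|\leq2|x|\}.
\]
Set $V=(-L,L)^2$. Choose $M\geq2L$ bounding $|x^2+c-by|$ on $V'=[-L,L]\times[-2L,2L]$. Let $u:\mathbb R\to(-M-1,M+1)$ be a smooth function, equal to the identity on $[-M,M]$, with $0<u'\leq1$ everywhere and $u'\leq1/(4M+6)$ on $[2M,\infty)$. Define
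\[
F(x,y)=(u(x^2+c-by),\,x),\qquad D=\{|x|\leq M+1,\ |y|\leq M+2\}.
\]
Then $F$ is an area-contracting embedding, $F(D)\subset\interior D$, and $F=h$ on $V'$.

Both $h(E)$ and $F(E\cap D)$ lie in $\{x\geq2L,\ |y|\leq x+1\}$. So orbits, and $\varepsilon$-chains with $\varepsilon$ small, never leave $E$. Under $h$, the value of $|x|$ at least doubles at each step in $E$. Under $F$, every orbit in $E\cap D$ enters $[M,M+1]^2$. This square is mapped into itself, and $F^2$ contracts it in the maximum norm. Hence a fixed sink $s$ attracts $E\cap D$.

{\bf 1.} If a point is outside $E$, so are all its predecessors. If one of these points had $|x|\geq L$, the previous value of $|x|$ would be more than twice as large, and so on. Thus, for both maps, a bounded backward orbit starting outside $E$ lies in $V$. This gives the first sentence of (1). It also shows that the periodic points of $F$ are $s$ and those of $h$, so $F$ is dissipative.

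If $z\in K^-$ has $|x|<2^nL$, then $h^{-n}(z)\notin E$. So
\begin{equation}\label{eq:uniform}
h^{-k}(z)\in V\quad\text{for all }k\geq n .
\end{equation}
This proves the rest of (1).

{\bf 2.} For small $\varepsilon$, a closed $\varepsilon$-chain of $h$ cannot meet $E$. By the backward doubling just used, it lies in $V'$. A chain of either map that starts in $V'$ and avoids $E$ stays in $V'$, where the two maps agree. This gives (2).

{\bf 3.} Let $w=(M+1,M+2)$. The segment from $w$ to $F(w)$ lies in $E\cap\{y\geq M+1\}$, while $X\subset\{|y|<M+1\}$. The forward images of this segment form a path outside $X$ that lands at $s$ and is mapped into itself. It defines a fixed prime end.
\end{proof}

\medskip\noindent{\bf The top node.}
From now on we assume $c\leq(1+b)^2/4$, so that $h$ has fixed points. They are the points $(t,t)$ with $t^2-(1+b)t+c=0$. We use $\alpha\leq\beta$ both for the roots and for the fixed points.

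A direct computation gives $\det(I-Dh)=\beta-\alpha$ at $\alpha$ and $\det(I-Dh)=\alpha-\beta$ at $\beta$. A point $(x_1,x_2)$ of period two satisfies $x_1+x_2=-(1+b)$, and there
\[
\det(I-Dh^2)=(1+b)^2-4x_1x_2=(x_1-x_2)^2>0 .
\]
A $2\times2$ matrix $J$ with $|\det J|<1$ and $\det(I-J)>0$ has no eigenvalue in $[1,\infty)$. Hence:
\begin{equation}\label{eq:low}
\begin{gathered}
\text{only $\beta$ can be a saddle of order $1$,}\\
\text{and only $\alpha$ and $\beta$ can be saddles of order $2$.}
\end{gathered}
\end{equation}
When $\alpha\neq\beta$, the point $\beta$ is a hyperbolic saddle, with eigenvalues $\sigma>1$ and $b/\sigma$.

\begin{proposition}\label{prop:root}
For the map $F$, we have $X=\cl W^u(\beta)$.
\end{proposition}

\begin{proof}
If $b>0$ or $\alpha=\beta$, this follows from Props.~\ref{prop:order}, \ref{prop:branches}, \ref{prop:model}(3) and \eqref{eq:low}. Let now $b<0$ and $\alpha\neq\beta$, and set $Y=\cl W^u(\beta)$. The same results give $X=Y\cup\cl W^u(\alpha)$. So we must show that $W^u(\alpha)\subset Y$.

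\smallskip
STEP 1: {\em $\alpha\in Y$.}
Suppose not. The map $F$ reverses the circle of prime ends of $Y$, so it fixes exactly two of them. A principal point of either one is not fixed, or is $s$, or is $\beta$. At $\beta$, the map $F$ exchanges the two sides of the unstable manifold, because $b/\sigma<0$. By Prop.~\ref{prop:free}(2), each of the two prime ends has fixed point index $1$ in $\widehat U$.

The other fixed points in $\widehat U$ are $\infty$, $\alpha$ and possibly $s$. Both $\alpha$ and $s$ have index $1$. The index of $\infty$ is $-1$, since the indices add up to $0$ on the sphere and to $1$ on $D$. The indices on $\widehat U$ therefore add up to at least $2$. This contradicts the Lefschetz formula for a closed disc.

If $\alpha$ is a sink, we are done. Assume that it is a saddle.

\smallskip
STEP 2: {\em $\alpha$ is hyperbolic.}
Its eigenvalues have opposite signs, and the positive one is less than $1$. So the other one is at most $-1$, and $\alpha$ has two unstable branches, exchanged by $F$. Suppose that this eigenvalue equals $-1$. Then $\alpha=-(1+b)/2$ and $c=-3(1+b)^2/4$. Points of period two satisfy $x^2+(1+b)x+c+(1+b)^2=0$, and this equation now has only the root $\alpha$. So the fixed points of $F^2$ in $D$ are $\alpha,\beta,s$, with indices $-1,-1,1$. These do not add up to $1$, a contradiction.

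\smallskip
STEP 3: {\em $W^u(\alpha)\subset Y$.}
Use coordinates at $\alpha$ in which $F(x,y)=(-2x,y/2)$. Suppose first that points of $Y$ off the $y$-axis accumulate at $\alpha$. Their forward iterates accumulate at a point of the $x$-axis other than $\alpha$. By (D2), $Y$ contains the segment from $\alpha$ to this point. By invariance, it contains $W^u(\alpha)$.

Otherwise $Y$ lies in the $y$-axis near $\alpha$. Being a continuum, it contains an initial segment of a stable branch $\Gamma'$ of $\alpha$. Some point $z$ of this segment lies on an unstable branch $\Gamma$ of $\beta$. Both branches are $F$-invariant. The arcs from $z$ to $F(z)$ in $\Gamma$ and in $\Gamma'$ lie in $X$, so they coincide by (D2). Hence $\Gamma=\Gamma'$. This curve avoids $E$, so it lies in $V$ and is a saddle connection of $h$. That contradicts the Ushiki Theorem.
\end{proof}

\medskip\noindent{\bf Trajectories.}
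To apply Prop.~\ref{prop:trajectory} we need stable curves that leave $K^-$. We use the function $G^-=\lim2^{-n}\log^+\|h^{-n}\|$ on $\mathbb C^2$~\cite{BS91}. It is continuous and plurisubharmonic, and $G^-\circ h=G^-/2$. It vanishes on $K^-$, and the backward iterates of a bounded subset of $\{G^-=0\}$ are uniformly bounded. The argument below is a variant of the use of Wiman's theorem in~\cite{CP18}, attributed there to Dujardin and Lyubich.

\begin{proposition}\label{prop:stable}
Let $|b|<1/2$, and let $N$ be a node of $h$ that is not the orbit of a sink. Then some arc in $V$, joining $N$ to a point outside $K^-$, consists of points whose forward limit sets lie in $N$.
\end{proposition}

\begin{proof}
Take an ergodic measure on $N$. Since $N$ is not a sink, its larger Lyapunov exponent is non-negative. So the smaller one satisfies $\chi\leq\log|b|$. Fix $\kappa$ with $e^\chi<\kappa<1/2$.

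We apply the stable manifold theorem~\cite{Rue79,BLS93} to $h$ on $\mathbb C^2$. It gives a set $Z\subset N$ of positive measure and uniformly bounded holomorphic embeddings $\psi_z$ of the unit disc $\mathbb D$, for $z\in Z$, such that:
\begin{itemize}
\item $\psi_z(0)=z$, the vector $\psi_z'(0)$ has exponent $\chi$, and $\psi_z((-1,1))\subset V$;
\item the diameter of $h^n\psi_z(\mathbb D)$ tends to $0$;
\item $h^n\psi_z(\mathbb D)\subset\psi_{h^n(z)}(\kappa^n\mathbb D)$ whenever $h^n(z)\in Z$ and $n$ is large.
\end{itemize}
It suffices to show that some arc $\psi_z((-1,1))$ is not contained in $K^-$.

Suppose that all of them are. The subharmonic functions $G^-\circ\psi_z$ are uniformly bounded and vanish on $(-1,1)$. The maximum principle on the two half-discs gives $G^-(\psi_z(\zeta))\leq C|\zeta|$, with $C$ independent of $z$. Almost every $z\in Z$ returns to $Z$ infinitely often, and along the return times
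\[
G^-\circ\psi_z=2^n\,G^-\circ h^n\circ\psi_z\leq C(2\kappa)^n\longrightarrow0 .
\]
So $G^-\circ\psi_z=0$, and the maps $h^{-n}\circ\psi_z$ are uniformly bounded. By Cauchy's estimate, so are the vectors $Dh^{-n}(z)\psi_z'(0)$. But these vectors grow at the exponential rate $-\chi>0$, a contradiction.
\end{proof}

\medskip\noindent{\bf Summary for the H\'enon map.}
The last theorem gathers what we have proved about this family.

\begin{theorem}[H\'enon Graph Theorem]\label{thm:henon}
Let $0<|b|<1$ and $c\leq(1+b)^2/4$. Then:
\begin{enumerate}
\item The nodes of $h$ upstream from any given node form a tower with finite floors.
\item $K^-=\cl W^u(\beta)$. In particular, there is an edge from the node of $\beta$ to every other node.
\item There are no hidden attractors: if a compact invariant set attracts a neighborhood of itself, then its basin meets $W^u(\beta)$ arbitrarily near $\beta$.
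\item If $b<0$, the attracting set of every trapping disc is $\cl W^u(\alpha)$. This applies to H\'enon's quadrilateral~\cite{Hen76} at $c=-1.4$, $b=-0.3$.
\item On the parameter region $c<(1+b)^2/4$, the set $K^-\cup\{\infty\}$ depends continuously on $(b,c)$ in the Hausdorff metric of the sphere.
\item If $0<b<1/2$, there is a trajectory from $\beta$ to every node not containing $\beta$. If $-1/2<b<0$, there is a trajectory from $\alpha$ or from $\beta$ to every node containing neither.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} Apply Thm.~\ref{thm:tower} to $F$ and use Prop.~\ref{prop:model}(2).

{\bf 2.} By Prop.~\ref{prop:model}(1), the sets $W^u(\beta)$ for $F$ and for $h$ agree in $V$. By Prop.~\ref{prop:root}, $W^u(\beta)$ is dense in $K^-\cap V$. The forward images of this set cover $K^-$. Since $K^-$ is closed and contains $W^u(\beta)$, the equality follows. All nodes lie in $K^-$.

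{\bf 3.} The basin is open, invariant under $h^{-1}$, and meets $K^-$. Apply (2).

{\bf 4.} The restriction of $h$ to a trapping disc is a dissipative map. Its attracting set $A$ is a continuum and contains a fixed point. The set $W^u(\beta)$ for $F$ accumulates on $s$, so the one for $h$ enters $E$ and is unbounded. Hence $\beta\notin A$ and $\alpha\in A$. If $A=\{\alpha\}$ there is nothing to prove. Otherwise $A$ is rational of order $2$. By \eqref{eq:low}, its only accessible saddle is $\alpha$, and Prop.~\ref{prop:branches} applies.

{\bf 5.} Upper semicontinuity follows from \eqref{eq:uniform}, since $L$ can be chosen locally constant. Lower semicontinuity follows from (2), since compact arcs of $W^u(\beta)$ vary continuously with the parameters.

{\bf 6.} Apply Prop.~\ref{prop:trajectory} to $F$ and $A=X$, using \eqref{eq:low} and Prop.~\ref{prop:stable}. The orbits involved never enter $E$, so they are orbits of both $F$ and $h$.
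\end{proof}

\end{document}
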